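\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\DontPrintSemicolon
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\lcs}{\mathsf{lcs}}
\newcommand{\robust}{\textsf{Robust Sort}}
\newcommand{\FS}{\texttt{FILTER-SORT}}

\begin{document}

\title{Robust Sorting with Untested Pivots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In robust sorting, we must order $n$ elements using a comparator that may answer
arbitrarily on any pair containing one of $b$ unknown bad elements. Jaiswal, Kumar
and Yadav showed that $O(n\log^3 n/\eps^2)$ time suffices to come within expected
Ulam distance $(3+\eps)b$ of the true order. We give a short, self-contained proof
of their theorem. Our algorithm is quick-sort with a filter: before each partition
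it samples a fixed number of triples and discards those that form directed
triangles. The pivot is then drawn uniformly and undergoes no test. The analysis
uses only counting and linearity of expectation. It also saves a logarithmic
factor, giving $O(n\log^2 n/\eps^2)$ time and queries in the worst case.
\end{abstract}

\section{Introduction}
Sorting algorithms are fast because they infer most comparisons by transitivity.
This also makes them fragile. In quick-sort, a single element that answers
comparisons arbitrarily can, as a pivot, send a constant fraction of the input to
the wrong side.

Jaiswal, Kumar and Yadav~\cite{jky25} showed that this damage can be contained. If
$b$ of the $n$ elements are unreliable, their near-linear time algorithm outputs an
ordering in which, in expectation, all but $(3+\eps)b$ elements are in the correct
relative order. Before each partition it runs three sampling tests: for the density
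of directed triangles, for the balance of the pivot, and for triangles through the
pivot. Whenever it finds a triangle, it discards the triangle and begins the tests
again. The tests bias the choice of the pivot, and most of the analysis is spent on
controlling this bias. So we ask:
\begin{quote}
\emph{Can the same guarantee be obtained without testing the pivot at all?}
\end{quote}
We show that it can, and that the resulting algorithm is both faster and much
easier to analyse.

\medskip
\noindent{\bf Implications for the Ulam-$k$-Median Problem.}
The clustering algorithm of~\cite{jky25} uses robust sorting as a black box, to
combine five permutations by majority vote. Our algorithm can take the place of
that subroutine. The subject of this paper is the sorting theorem, and we do not
revisit the reduction from clustering.

\section{Preliminaries and Problem Definition}
Let $V$ be a set of $n\ge 2$ elements with a hidden total order $\pi$. The answers
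of the comparator are fixed in advance and form a tournament $G$ on $V$. A query
reveals the direction of one arc, and we write $u\to v$ for an arc from $u$ to $v$.

\begin{definition}[Imperfect representation~\cite{jky25}]
The tournament $G$ is \emph{$b$-imperfect} with respect to $\pi$ if there is a set
$B\subseteq V$ with $|B|\le b$ such that, for all distinct $u,v\notin B$, we have
$u\to v$ exactly when $u$ precedes $v$ in $\pi$.
\end{definition}

We fix such a set $B$, and call its elements \emph{bad} and the others \emph{good}.
A \emph{triangle} is a set of three elements that forms a directed cycle. Every
triangle contains a bad element. We write $T(S)$ for the number of triangles
contained in a set $S\subseteq V$.

The \robust{} problem asks for an ordering $\tpi$ of $V$ for which
$\lcs(\pi,\tpi)$, the length of a longest common subsequence of $\pi$ and $\tpi$,
is large. The quantity $n-\lcs(\pi,\tpi)$ is the \emph{Ulam distance}. Making a
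query and sampling a uniform entry of an array each take constant time. As usual,
the accuracy parameter $\eps$ lies in $(0,1]$; for larger values, use $\eps=1$.

\section{Our Results}
\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given $\eps\in(0,1]$ and query access to a
tournament $G$ on $n$ elements, uses $O(n\log^2 n/\eps^2)$ time and queries in the
worst case and outputs an ordering $\tpi$ with the following property. If $G$ is
$b$-imperfect with respect to $\pi$, then
\[
\E[\lcs(\pi,\tpi)]\ \ge\ n-(3+\eps)b .
\]
The algorithm is not given $b$.
\end{theorem}
This implies Theorem~1 of~\cite{jky25}, where the time and query bounds are
$O(n\log^3 n/\eps^2)$.

\subsection{Our Techniques}
We make all triangle tests \emph{before} drawing the pivot, and we do not restart
when a test succeeds. On a subproblem of size $s$ we test exactly $ks$ random
triples, where $k$ is about $\log n/\eps^2$. Three observations give the theorem.
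\begin{enumerate}
\item Discarding elements never creates a triangle. So every triangle that survives
the filter was available to all $ks$ tests. This bounds the expected number of
surviving triangles in terms of the number discarded, and at most $b$ triangles are
discarded in the entire run.
\item A pivot that misplaces $2m$ good elements is bad and lies in at least $m^2$
surviving triangles. Since the pivot is uniform, its expected damage is a plain
average over the bad elements, which the first observation controls.
\item Among any three vertices of a tournament, one separates the other two when
used as a pivot. So a uniform pivot separates at least a third of all pairs in
expectation, and no balance test is needed.
\end{enumerate}
The failure events, Chernoff bounds, estimates on the distribution of the accepted
pivot, and induction on concatenation loss in~\cite{jky25} are no longer needed.

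\subsection{Related Work}
The closest work is~\cite{jky25}. From it we take the problem, the idea of
combining quick-sort with the removal of sampled triangles, and the fact that a
pivot lies in a number of triangles quadratic in the damage it causes. Our second
observation is a form of that fact. Exhaustive triangle removal, with each triangle
charged to a bad element, was used earlier by Chakraborty, Das and
Krauthgamer~\cite{cdk23} for the Ulam median. Carmel, Das and Nguyen~\cite{cdn26}
recently simplified and sharpened that median analysis; their polynomial-time
algorithm orders the majority tournament by approximating a feedback vertex set.
Dang and Huang~\cite{dh24} study maximum selection with corrupted elements.

Our first observation is an in-expectation version of a known principle: running
greedy matching on a random sample of edges leaves a sparse residual graph. It
underlies the filtering method of Lattanzi, Moseley, Suri and
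Vassilvitskii~\cite{lmsv11}; see also~\cite{bhh19}. Analysing quick-sort on a
tournament one triple at a time goes back to Ailon, Charikar and
Newman~\cite{acn08}, and Ailon and Mohri~\cite{am08} proved that quick-sort makes
$O(n\log n)$ expected comparisons on every tournament. Our contribution is to show
that filtering makes all pivot tests unnecessary. The proof below does not rely on
any of these results.

\section{Algorithm for \robust}
Set
\[
h=\left\lceil \log_{3/2}\frac{6n^2}{\eps}\right\rceil
\qquad\text{and}\qquad
k=\left\lceil \frac{h}{\eps^2}\right\rceil .
\]
We run $\FS(V,0)$ (Algorithm~\ref{alg}) and obtain $\tpi$ by appending all
discarded elements to its output in any order.

\begin{algorithm}[ht]
\caption{$\FS(S,j)$}\label{alg}
\KwIn{A set $S\subseteq V$ and the depth $j$ of the call}
\KwOut{An ordering of the elements of $S$ that are never discarded}
\lIf{$|S|\le 1$ or $j=h$}{\Return the result of merge-sort on $S$}
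$S'\gets S$\;
\For{$i=1,\ldots,k|S|$}{
  Sample $x,y,z$ independently and uniformly from $S$\;
  \lIf{$\{x,y,z\}$ is a triangle contained in $S'$}{discard $x,y,z$ from $S'$}
}
Sample $p$ uniformly from $S$\;
\lIf{$p\notin S'$}{\Return $\FS(S',j+1)$}
$L\gets\{x\in S': x\to p\}$ and $R\gets\{x\in S': p\to x\}$\;
\Return $\bigl(\FS(L,j+1),\ p,\ \FS(R,j+1)\bigr)$\;
\end{algorithm}

All samples, including $p$, are drawn from the input set $S$, which does not change
during the call. If $p\in S'$, we call it the \emph{pivot}. Merge-sort uses the
arcs of $G$ as its comparisons. It takes $O(s\log s)$ time on $s\ge2$ elements
whatever the answers are, and it sorts correctly when they are transitive.

\section{Analysis}
We say that a call is \emph{active} if $|S|\ge2$ and $j<h$. Calls at the same depth
have disjoint inputs, so each element belongs to at most $h$ active calls. Let $D$
be the number of triangles discarded in the entire run. These triangles are disjoint
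and each contains a bad element, so $D\le b$. Hence
\begin{equation}\label{eq:3b}
\text{at most } b+2D\le 3b \text{ elements are bad or discarded.}
\end{equation}
We give up on two further kinds of elements.

\begin{definition}[Misplaced and unresolved elements]
Consider an active call after its {\bf for} loop, and let $p\in S'$. Let $L_p$ and
$R_p$ be the sets of \emph{good} elements $x\in S'$ with $x\to p$ and with
$p\to x$, respectively. Let $A_p$ consist of the first $|L_p|$ elements of
$L_p\cup R_p$ in the order $\pi$. The sets
\[
X_p=L_p\setminus A_p \qquad\text{and}\qquad Y_p=A_p\setminus L_p\subseteq R_p
\]
have the same size, which we denote by $m_p$. If $p$ is drawn as the pivot, the
$2m_p$ elements of $X_p\cup Y_p$ are \emph{misplaced} by the call.

An element is \emph{unresolved} if it belongs to a call at depth $h$ with
$|S|\ge2$.
\end{definition}
If $p$ is good, then $A_p=L_p$ and so $m_p=0$.

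\begin{lemma}\label{lem:order}
The good elements that are not discarded, misplaced or unresolved form a common
subsequence of $\pi$ and $\tpi$.
\end{lemma}
\begin{proof}
Take two such elements $u,v$, with $u$ before $v$ in $\tpi$, and consider the
deepest call whose input contains both. Since they are neither unresolved nor
discarded, this call is active, it has a pivot $p$, and $u,v$ lie in different
parts of $(L,\{p\},R)$. If $p\in\{u,v\}$, then $u\to v$, and this arc between good
elements agrees with $\pi$. Otherwise $u\in L_p$ and $v\in R_p$. Neither is
misplaced, so $u\in A_p$ and $v\notin A_p$, and again $u$ precedes $v$ in $\pi$.
\qed
\end{proof}

To count misplaced elements, we first show that few triangles survive the filter.

\begin{lemma}\label{lem:filter}
Consider an active call on a given set $S$ of size $s$, and let $d$ be the number
of triangles discarded by its {\bf for} loop. At the end of the loop,
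\[
\E[T(S')]\le \frac{s^2}{6k}\,\E[d].
\]
\end{lemma}
\begin{proof}
Let $S_i$ be the set of elements still present just before iteration $i$. Given
$S_i$, this iteration discards a triangle with probability $6T(S_i)/s^3$. The final
set $S'$ is contained in every $S_i$, so
\[
\E[d]=\sum_{i=1}^{ks}\frac{6\,\E[T(S_i)]}{s^3}\ \ge\ ks\cdot\frac{6\,\E[T(S')]}{s^3}.
\]
Rearranging gives the claim.\qed
\end{proof}

\begin{lemma}\label{lem:misplaced}
The expected number of misplaced elements is at most $5\eps b/6$.
\end{lemma}
\begin{proof}
Consider an active call on a given set $S$ of size $s$, and first fix $S'$. Let
$p\in S'\cap B$, $x\in X_p$ and $y\in Y_p$. Then $y$ precedes $x$ in $\pi$, because
$y\in A_p$ and $x\notin A_p$. Both are good, so $x\to p\to y\to x$. Thus $p$ is the
only bad element of at least $m_p^2$ triangles in $S'$, and therefore
\[
\sum_{p\in S'\cap B}m_p^2\le T(S').
\]
Put $\lambda=\eps/(2h)$. Each $p\in S'$ is the pivot with probability $1/s$. Using
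$2t\le\lambda+t^2/\lambda$ with $t=m_p/s$, the expected number of elements
misplaced by this call is
\[
\sum_{p\in S'\cap B}\frac{2m_p}{s}
\ \le\ \sum_{p\in S'\cap B}\Bigl(\lambda+\frac{m_p^2}{\lambda s^2}\Bigr)
\ \le\ \lambda\,|S\cap B|+\frac{T(S')}{\lambda s^2}.
\]
By Lemma~\ref{lem:filter}, the expectation of this bound over $S'$ is at most
\[
\lambda\,|S\cap B|+\frac{\E[d]}{6k\lambda}.
\]
Now sum over all active calls and take the expectation over their inputs. In every
run, the numbers $|S\cap B|$ add up to at most $hb$, and the numbers $d$ add up to
$D\le b$. Since $k\lambda\ge 1/(2\eps)$, the total is at most
$\lambda hb+b/(6k\lambda)\le \eps b/2+\eps b/3$.\qed
\end{proof}

\begin{lemma}\label{lem:unresolved}
The expected number of unresolved elements is at most $\eps/6$.
\end{lemma}
\begin{proof}
Consider an active call on a set $S$ of size $s$, and fix $S'$. We count the choices
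of an element $p\in S$ and a pair $\{x,y\}$ such that drawing $p$ passes $x$ and $y$
to the same recursive call. The drawn element is never passed on, so $p,x,y$ are
distinct.

Each three-element subset of $S$ offers three choices of $p$, and at least one of
them is not counted. Indeed, if the subset has a discarded element, take $p$ to be
one of the other two. Otherwise, label its elements so that $x\to p\to y$, which is
possible in both a cyclic and a transitive triple. So the expected number of pairs
that stay together is at most
\[
\frac1s\cdot 2\binom s3\ \le\ \frac23\binom s2 .
\]
Let $P_j$ be the number of pairs that share a call at depth $j$. We have shown that
$\E[P_{j+1}]\le\frac23\E[P_j]$ for $j<h$. At most $2P_h$ elements are unresolved,
and $\E[2P_h]\le (2/3)^h n^2\le\eps/6$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
If $b=0$, nothing is discarded, every partition and every merge-sort is correct,
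and $\tpi=\pi$. If $b\ge1$, then \eqref{eq:3b} and Lemmas~\ref{lem:order},
\ref{lem:misplaced} and~\ref{lem:unresolved} give
\[
n-\E[\lcs(\pi,\tpi)]\ \le\ 3b+\frac{5\eps b}{6}+\frac{\eps}{6}\ \le\ (3+\eps)b .
\]

It remains to bound the running time, which also bounds the number of queries.
Store $S$ in an array, with one bit per element to record membership in $S'$. An
active call then takes $O(k|S|)$ time apart from its recursive calls, so each of the
$h$ depths costs $O(kn)$. The merge-sorts run on disjoint sets and cost
$O(n\log n)$ in total. Every run therefore takes time
$O(nkh)=O(n\log^2(n/\eps)/\eps^2)$. This is $O(n\log^2n/\eps^2)$ when $\eps\ge1/n$.

When $\eps<1/n$, we can afford to use exhaustive search instead. Scan all triples
once, discarding each triangle whose elements are all still present. What remains
is triangle-free and hence transitive, so merge-sort puts its good elements in the
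order $\pi$. Append the discarded elements. This takes $O(n^3)=O(n/\eps^2)$ time,
and the count in~\eqref{eq:3b} gives $\lcs(\pi,\tpi)\ge n-3b$.\qed
\end{proof}

\section{Conclusion and open problems}
After a fixed number of random triangle tests, a uniformly random pivot is good
enough for robust sorting. Our algorithm is slower than ordinary sorting by a factor
of $O(\log n/\eps^2)$, which suggests the following question.
\begin{quote}
\emph{For fixed $\eps$, can expected distance $(3+\eps)b$ be achieved with
$O(n\log n)$ queries?}
\end{quote}
Our argument also leaves open the question from~\cite{jky25} of whether a
near-linear number of queries can achieve a factor of $3$ or less, since the
discarded triangles alone may contain $3b$ elements.

\begin{thebibliography}{LMSV11}

\bibitem[ACN08]{acn08}
N.~Ailon, M.~Charikar, and A.~Newman.
Aggregating inconsistent information: ranking and clustering.
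\emph{Journal of the ACM}, 55(5), 2008.

\bibitem[AM08]{am08}
N.~Ailon and M.~Mohri.
An efficient reduction of ranking to classification.
In \emph{COLT}, 2008. arXiv:0710.2889.

\bibitem[BHH19]{bhh19}
S.~Behnezhad, M.~Hajiaghayi, and D.~G. Harris.
Exponentially faster massively parallel maximal matching.
In \emph{FOCS}, 2019. arXiv:1901.03744.

\bibitem[CDK23]{cdk23}
D.~Chakraborty, D.~Das, and R.~Krauthgamer.
Clustering permutations: new techniques with streaming applications.
In \emph{ITCS}, 2023.

\bibitem[CDN26]{cdn26}
A.~Carmel, D.~Das, and T.-L. Nguyen.
A scalable and unified framework to weighted rank aggregation.
arXiv:2605.09653, 2026.

\bibitem[DH24]{dh24}
T.~Dang and Z.~Huang.
Robust max selection.
arXiv:2409.06014, 2024.

\bibitem[JKY25]{jky25}
R.~Jaiswal, A.~Kumar, and J.~Yadav.
Robust-sorting and applications to Ulam-median.
In \emph{ICALP}, LIPIcs 334, article 100, 2025. arXiv:2502.07653.

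\bibitem[LMSV11]{lmsv11}
S.~Lattanzi, B.~Moseley, S.~Suri, and S.~Vassilvitskii.
Filtering: a method for solving graph problems in MapReduce.
In \emph{SPAA}, pages 85--94, 2011.

\end{thebibliography}
\end{document}
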